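\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\lam}{\lambda}

\title{On Counting Independent Sets in Regular Hypergraphs via Sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sarantis, Tetali and Zheng proved that the independence polynomial of an
$r$-uniform $d$-regular hypergraph is asymptotically bounded by that of the
Balogh--Bollob\'as--Narayanan construction, provided the twin quotient has
maximum pair codegree $o(d)$. We give a short, self-contained entropy proof.
It groups the edges into sunflowers and loses one bit for each sunflower. The
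resulting bound holds at every fugacity, with explicit constants, and needs no
codegree hypothesis: the error is at most $(r+1)d^{-1/(r-1)}$ for every
regular hypergraph. When there are no cross-edges the error is at most $1/d$,
which improves the $O_r(\log d/d)$ obtained by the occupancy method.
\end{abstract}

\maketitle

\section{Introduction}

How many independent sets can a $d$-regular graph on $n$ vertices have? Kahn
\cite{Kahn} showed by an entropy argument that a bipartite one has at most
$(2^{d+1}-1)^{n/(2d)}$, the value attained by disjoint copies of $K_{d,d}$.
Zhao \cite{Zhao} later removed the assumption of bipartiteness.

We study the same question for hypergraphs, which are always finite and have no
repeated edges. A hypergraph is \emph{$r$-uniform} if its edges have size $r$,
and \emph{$d$-regular} if each vertex lies in $d$ edges. A set of vertices is
\emph{independent} if it contains no edge, and $i_r(G)$ counts the independent
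sets of an $r$-uniform hypergraph $G$. Logarithms and entropies are in base $2$.

Cohen, Perkins, Sarantis and Tetali \cite{CPST} bounded $i_r(G)$ for linear
regular hypergraphs without triangles. For general regular hypergraphs, Balogh,
Bollob\'as and Narayanan \cite{BBN} proposed an extremal example $H_{r,d}$. Its
$rd$ vertices are split into $d$ singletons and $d$ blocks of size $r-1$, and
each singleton forms an edge with each block.

\begin{conjecture}[Balogh--Bollob\'as--Narayanan]\label{conj:bbn}
Every $r$-uniform, $d$-regular hypergraph $G$ on $n$ vertices satisfies
$i_r(G)\leq i_r(H_{r,d})^{n/(rd)}$.
\end{conjecture}

\subsection*{The hard-core model and the asymptotic bound}
For a fugacity $\lam\geq0$, let $Z_G(\lam)=\sum_I\lam^{|I|}$, where $I$ runs over
the independent sets of $G$, so that $Z_G(1)=i_r(G)$. The \emph{hard-core model}
picks the independent set $I$ with probability $\lam^{|I|}/Z_G(\lam)$. Put
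\[
    P_r(\lam)=(1+\lam)\big((1+\lam)^{r-1}-\lam^{r-1}\big).
\]
A subset of $V(H_{r,d})$ that contains no block is independent, and hence
\begin{equation}\label{eq:benchmark}
    Z_{H_{r,d}}(\lam)\geq P_r(\lam)^d .
\end{equation}

We need two notions from \cite{STZ}. Vertices are \emph{twins} if they lie in
the same edges. Let $\Delta(G)$ be the largest number of edges containing two
given vertices that are not twins. This is the maximum pair codegree of the twin
quotient, written $\Delta_2(Q(G))$ in \cite{STZ}. A \emph{cross-edge} consists of
three distinct, pairwise intersecting edges $e,f,g$ such that some vertex lies
in exactly two of them. The main asymptotic results of \cite{STZ} are the
following.

\begin{theorem}[Sarantis--Tetali--Zheng]\label{thm:stz}
Fix $r\geq3$ and $L>0$, and let $G$ be an $r$-uniform, $d$-regular hypergraph on
$n$ vertices with $d\geq2$. The difference
\[
    \frac{\log Z_G(\lam)}{n}-\frac{\log Z_{H_{r,d}}(\lam)}{rd}
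\]
is bounded above by
\begin{enumerate}
\item[(a)] $o(1)$ as $d\to\infty$, uniformly for $0\leq\lam\leq L$, if
$\Delta(G)=o(d)$;
\item[(b)] $O_{r,L}\big((\log d)^2d^{-1/(r+1)}\big)$, uniformly for
$0\leq\lam\leq L$, if $G$ has no cross-edges;
\item[(c)] $O_r(\lam^{r-1})$ for $0<\lam\leq d^{-1/(r-1)}$, and
$O_r\big((1+\log(d\lam^{r-1}))/d\big)$ for $d^{-1/(r-1)}<\lam\leq1$, if $G$ has
no cross-edges.
\end{enumerate}
\end{theorem}

Their proof of (a) and (b) applies the hypergraph container theorem
\cite{BMS,ST} to the uniform layers of the twin quotient. Their proof of (c) uses
the occupancy method \cite{DJPR} and a dual certificate for a linear program.

Chang, Fang, Gao and Yang \cite{CFGY} have since proved
Conjecture~\ref{conj:bbn}. Their theorem is exact, and so is stronger than our
bounds at $\lam=1$, but it is a statement about that fugacity only. Its proof
combines occupancy estimates, the Kruskal--Katona theorem, the graphical
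Brascamp--Lieb inequality of \cite{SSSZ}, and degree weights chosen separately
for small and large $d$.

\subsection*{Our results}
We prove all three parts of Theorem~\ref{thm:stz} by one elementary argument, in
the following stronger form.

\begin{theorem}\label{thm:main}
Let $G$ be an $r$-uniform, $d$-regular hypergraph on $n$ vertices, where $r\geq3$
and $d\geq2$. For every $\lam\geq0$,
\[
    \frac{\log Z_G(\lam)}{n}
    \leq\frac{\log P_r(\lam)}{r}+\varepsilon
    \leq\frac{\log Z_{H_{r,d}}(\lam)}{rd}+\varepsilon,
\]
where $\varepsilon$ may be taken to be any of the following:
\begin{enumerate}
\item[(i)] $(r-1)\Delta(G)/d$;
\item[(ii)] $\min\{1/d,\lam^{r-1}\}$, if $G$ has no cross-edges;
\item[(iii)] $(r+1)d^{-1/(r-1)}$.
\end{enumerate}
In particular, at $\lam=1$ the main term is $1+\frac1r\log(1-2^{-(r-1)})$.
\end{theorem}

Part (i) implies Theorem~\ref{thm:stz}(a), and part (ii) implies both (b) and
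(c). Part (iii) shows that the codegree hypothesis in (a) can be dropped. We do
not reprove the exact results for $d=2$ in \cite{STZ}, which are now special
cases of \cite{CFGY}.

A \emph{sunflower} is a nonempty family of distinct sets that all contain a set
$C$, the \emph{core}, and are pairwise disjoint outside $C$. The parts outside
$C$ are the \emph{petals}. Theorem~\ref{thm:main} follows from a single estimate.

\begin{theorem}\label{thm:sunflower}
Let $G$ be an $r$-uniform, $d$-regular hypergraph on $n$ vertices, where $r\geq2$
and $d\geq1$. Suppose that, for each vertex, the edges containing it can be
partitioned into at most $s$ sunflowers. Then for every $\lam\geq0$,
\[
    \frac{\log Z_G(\lam)}{n}\leq\frac{\log P_r(\lam)}{r}+\frac sd .
\]
\end{theorem}

The proof descends from Kahn's entropy argument \cite{Kahn}. Two earlier works
are especially close. Madiman and Tetali \cite{MT} treat non-bipartite graphs by
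ordering the vertices and conditioning each one on its earlier neighbours. For
regular graphs this gives Kahn's bound $2^{n/2+n/d}$, which is the case $r=2$,
$\lam=1$ of Theorem~\ref{thm:sunflower}. Balogh, Bollob\'as and Narayanan
\cite{BBN} apply entropy to the edges through a vertex when these form a
sunflower whose core is that vertex alone. The use of relative entropy to study a
conditioned product measure is also well established; see \cite{GLSS,KS}. What we
add is Lemma~\ref{lem:sunflower}, which allows an arbitrary core, together with
the partition of the edges into sunflowers.

Section~\ref{sec:entropy} proves Theorem~\ref{thm:sunflower}.
Section~\ref{sec:partitions} bounds $s$ and deduces Theorem~\ref{thm:main}.

\section{The entropy method: a general bound}\label{sec:entropy}

\subsection{Vertex costs}
Let $G$ be as in Theorem~\ref{thm:sunflower}, and label its vertex set as
$V=\{1,\ldots,n\}$ in any way. Fix $\lam>0$ and put $t=\lam/(1+\lam)$. Let $\bI$
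be drawn from the hard-core model, and let $\bR$ contain each vertex
independently with probability $t$. Write $X_u$ for the indicator of $u\in\bI$,
and $X_{<u}=(X_1,\ldots,X_{u-1})$. With $\mu(1)=t$ and $\mu(0)=1-t$, define the
\emph{cost} of a vertex $u$ and of a set $S\subseteq V$ by
\[
    D_u=\E\log\frac1{\mu(X_u)}-H(X_u\mid X_{<u}),
    \qquad
    D(S)=\sum_{u\in S}D_u .
\]
Thus $D_u$ is the average, over $X_{<u}$, of the relative entropy of the
conditional law of $X_u$ with respect to $\mu$. Call a vertex $v$ \emph{blocked}
if some edge $e$ with largest vertex $v$ satisfies $e\setminus\{v\}\subseteq\bI$.

The next lemma collects three standard facts. Part (b) is the chain-rule step in
the usual proof of Shearer's inequality \cite{CGFS}, followed by Gibbs'
inequality.

\begin{lemma}\label{lem:cost}
The costs have the following properties.
\begin{enumerate}
\item[(a)] $D(V)=n\log(1+\lam)-\log Z_G(\lam)$.
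\item[(b)] For every $S\subseteq V$ and every positive function $f$ on the
subsets of $S$,
\[
    D(S)\geq\E\log f(\bI\cap S)-\log\E f(\bR\cap S).
\]
\item[(c)] $D_v\geq\PP(v\text{ is blocked})\log\frac1{1-t}$ for every $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\subseteq S$, put $p(A)=\PP(\bI\cap S=A)$ and $p_0(A)=\PP(\bR\cap S=A)$.
Conditioning $X_u$ only on the earlier coordinates in $S$ cannot decrease its
entropy. So the chain rule gives
$\sum_{u\in S}H(X_u\mid X_{<u})\leq H(\bI\cap S)$, that is,
\[
    D(S)\geq\sum_{A:\,p(A)>0}p(A)\log\frac{p(A)}{p_0(A)},
\]
with equality if $S=V$. In that case $p(A)/p_0(A)=(1+\lam)^n/Z_G(\lam)$ for every
independent $A$, which proves (a). For general $S$, Jensen's inequality gives
\[
    \E\log f(\bI\cap S)-D(S)
    \leq\sum_{A:\,p(A)>0}p(A)\log\frac{f(A)p_0(A)}{p(A)}
    \leq\log\sum_{A\subseteq S}f(A)p_0(A),
\]
which is (b). Finally, $X_{<v}$ determines whether $v$ is blocked. The relative
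entropy averaged in $D_v$ is always nonnegative. When $v$ is blocked, $X_v$ is
forced to be $0$ and this relative entropy equals $\log\frac1{1-t}$. This proves
(c).
\end{proof}

\subsection{A sunflower inequality}
Put $c=\log\frac1{1-t^{r-1}}$. We show that the edges of a sunflower cost at
least $c$ each, up to one bit in total. The reason is a dichotomy. Suppose that
the core is occupied, apart possibly from its last vertex $v$. Then either no
petal is full, and the petals pay for this, or $v$ is blocked, and $v$ pays once
in every edge. The lost bit records which alternative occurs.

\begin{lemma}\label{lem:sunflower}
If the edges $e_1,\ldots,e_k$ form a sunflower and have the same largest vertex
$v$, then
\[
    \sum_{i=1}^kD(e_i)\geq kc-1 .
\]
\end{lemma}

\begin{proof}
Write $e_i=\{v\}\sqcup K\sqcup T_i$, where $\{v\}\cup K$ is the core and the
$T_i$ are the petals. If $k=1$, take $K=\varnothing$. The edges are distinct and
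have size $r\geq2$, so the petals have a common size $q\geq1$, and $|K|=r-1-q$.
With $U=K\cup T_1\cup\cdots\cup T_k$ we have
\begin{equation}\label{eq:split}
    \sum_{i=1}^kD(e_i)=(k-1)D(K)+D(U)+kD_v .
\end{equation}
Put
\[
    w=\log\frac1{1-t^q},\qquad
    a=\PP(K\subseteq\bI),\qquad
    b=\PP(K\subseteq\bI\text{ and }T_i\subseteq\bI\text{ for some }i),
\]
and define, for $A\subseteq U$,
\[
    f(A)=\begin{cases}1-t^q&\text{if }K\subseteq A,\\1&\text{otherwise,}\end{cases}
    \qquad
    h(A)=\begin{cases}
        (1-t^q)^{-k}&\text{if }K\subseteq A\text{ and no }T_i\subseteq A,\\
        1&\text{otherwise.}\end{cases}
\]

The function $f$ depends only on $A\cap K$, and
$\E f(\bR\cap K)=1-t^{|K|}t^q=2^{-c}$. Lemma~\ref{lem:cost}(b) therefore gives
\begin{equation}\label{eq:core}
    D(K)\geq c-aw .
\end{equation}
The petals are disjoint from each other and from $K$. So, given $\bR\cap K$, the
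probability that $\bR$ contains no petal is $(1-t^q)^k$, and the conditional mean
of $h(\bR\cap U)$ is at most $2$. Hence $\E(fh)(\bR\cap U)\leq2^{1-c}$, and
Lemma~\ref{lem:cost}(b) applied to $fh$ gives
\begin{equation}\label{eq:petals}
    D(U)\geq c-1-aw+k(a-b)w .
\end{equation}
Lastly, $v$ is blocked with probability at least $b$, and $1-t\leq1-t^q$. By
Lemma~\ref{lem:cost}(c),
\begin{equation}\label{eq:last}
    D_v\geq bw .
\end{equation}
Substitute \eqref{eq:core}, \eqref{eq:petals} and \eqref{eq:last} into
\eqref{eq:split}. The terms containing $w$ cancel, and $kc-1$ remains.
\end{proof}

\subsection{Proof of the general bound}

\begin{proof}[Proof of Theorem~\ref{thm:sunflower}]
The case $\lam=0$ is trivial, so let $\lam>0$. A nonempty subfamily of a
sunflower is a sunflower. Thus, for each $v$, the edges whose largest vertex is
$v$ split into at most $s$ sunflowers. This partitions all $nd/r$ edges into at
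most $sn$ sunflowers to which Lemma~\ref{lem:sunflower} applies. By regularity,
\[
    d\,D(V)=\sum_{e\in E(G)}D(e)\geq\frac{nd}{r}\,c-sn .
\]
Dividing by $nd$ and using Lemma~\ref{lem:cost}(a), we obtain
\[
    \frac{\log Z_G(\lam)}{n}\leq\log(1+\lam)-\frac cr+\frac sd .
\]
Since $P_r(\lam)=(1+\lam)^r(1-t^{r-1})$, the right-hand side equals
$\frac1r\log P_r(\lam)+\frac sd$.
\end{proof}

\section{Sunflower partitions: the error terms}\label{sec:partitions}

Throughout this section $G$ is as in Theorem~\ref{thm:main}. The second
inequality of that theorem is \eqref{eq:benchmark}, so only the first needs
proof.

\subsection{Twins and cross-edges}
The following two arguments complete the proof of Theorem~\ref{thm:stz}. The
observation that $\Delta(G)\leq1$ in the absence of cross-edges is from
\cite{STZ}; we repeat its proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
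Fix a vertex $v$, and let $B$ consist of $v$ and its twins. Every edge $e$
through $v$ contains $B$, and $|e\setminus B|\leq r-1$. A vertex outside $B$ lies
in at most $\Delta(G)$ of these edges, and $\Delta(G)\geq1$ because $d\geq2$.
Hence each set $e\setminus B$ meets at most $(r-1)(\Delta(G)-1)$ of the others.
Colour these sets greedily so that intersecting sets get different colours. Each
colour class gives a sunflower with core $B$, so Theorem~\ref{thm:sunflower}
applies with
\begin{equation}\label{eq:greedy}
    s=(r-1)(\Delta(G)-1)+1\leq(r-1)\Delta(G).
\end{equation}
This proves (i).

Suppose that two vertices which are not twins lie in two common edges $e,f$. Some
edge $g$ contains exactly one of the two vertices, and then $e,f,g$ is a
cross-edge. So if $G$ has no cross-edges, then $\Delta(G)=1$, and
\eqref{eq:greedy} gives $s=1$ and $\varepsilon=1/d$. The error $\lam^{r-1}$ comes
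from the trivial bound $Z_G(\lam)\leq(1+\lam)^n$. Indeed,
$P_r(\lam)\geq1+\lam$, so
\[
    \frac{(1+\lam)^r}{P_r(\lam)}
    =1+\frac{(1+\lam)\lam^{r-1}}{P_r(\lam)}\leq1+\lam^{r-1},
\]
and $\frac1r\log(1+\lam^{r-1})\leq\lam^{r-1}$. This proves (ii).
\end{proof}

\subsection{Arbitrary codegrees}
For part (iii) we use a weak form of the sunflower lemma of Erd\H{o}s and Rado
\cite{ER}, which we state with their proof.

\begin{lemma}[Erd\H{o}s--Rado]\label{lem:er}
Any $m\geq1$ distinct sets of size $\ell\geq1$ include a sunflower with at least
$m^{1/\ell}/\ell$ members.
\end{lemma}

\begin{proof}
For $\ell=1$ the whole family is a sunflower. For $\ell\geq2$, take a maximal
subfamily of pairwise disjoint sets. We are done unless it has fewer than
$m^{1/\ell}/\ell$ members. In that case its union has fewer than $m^{1/\ell}$
points and meets all $m$ sets, so some point lies in more than
$m^{(\ell-1)/\ell}$ of them. Delete the point from these sets, apply induction on
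$\ell$, and put the point back.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Put $\ell=r-1\geq2$, fix a vertex $v$, and consider the $d$ distinct $\ell$-sets
$e\setminus\{v\}$ with $v\in e\in E(G)$. Remove sunflowers given by
Lemma~\ref{lem:er} one at a time until no set is left. If a sunflower with $k$
members is removed when $m$ sets remain, then
\[
    1\leq k\ell m^{-1/\ell}\leq\ell\sum_{j=m-k+1}^mj^{-1/\ell}.
\]
Summing over the removals shows that their number is at most
\[
    \ell\sum_{j=1}^dj^{-1/\ell}
    \leq\frac{\ell^2}{\ell-1}\,d^{1-1/\ell}
    \leq(r+1)d^{1-1/(r-1)}.
\]
Adding $v$ to each core partitions the edges through $v$ into that many
sunflowers, and Theorem~\ref{thm:sunflower} gives (iii).
\end{proof}

\section{Concluding remarks}

The only hypothesis beyond uniformity and regularity that the proof needs is that
edges are distinct, which makes the petals in Lemma~\ref{lem:sunflower} nonempty.
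This cannot be dropped: a perfect matching with each edge repeated $d$ times has
$(2^r-1)^{n/r}$ independent sets, and $2^r-1>P_r(1)$.

Because a bit is lost for each sunflower, our argument does not give the exact
inequality $Z_G(\lam)^{1/n}\leq Z_{H_{r,d}}(\lam)^{1/(rd)}$, which is conjectured
in \cite{STZ} for all $\lam\geq0$ and proved in \cite{CFGY} for $\lam=1$. A
natural intermediate question is whether the error in
Theorem~\ref{thm:main}(iii) can be reduced to $O_r(1/d)$ uniformly in $\lam$.

\section*{Disclosure of AI Use}
This paper was written by an AI system. No proof in it relies on machine
computation.

\end{document}
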